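\documentclass[letterpaper]{article}
\usepackage[totalwidth=480pt, totalheight=680pt]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{booktabs}
\usepackage{tabularx}
\usepackage{tikz}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MMS}{\mathsf{MMS}}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\title{\bf A Short Proof of the Optimal MMS Factor\\ for Chores with Upgrade Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Indivisible chores arrive one at a time and must be divided among $n$ agents. Under \emph{upgrade recourse}, an agent's chores may later be exchanged, one for one, for chores that cost her no more. Huang and Teh proved that the best maximin share (MMS) factor of a deterministic algorithm without predictions is exactly $2-1/n$. This factor is attained together with envy-freeness up to one chore (EF1), and it cannot be improved even on positive, strictly increasing costs. We give a simpler, self-contained proof of the full theorem. In our lower bound, all agents but one share a cost function, and the remaining agent sees at most three different costs, up to a perturbation that breaks ties. The pigeonhole principle replaces the separate cost rules for individual agents, and a single repacking step replaces the recursively defined costs and the estimates needed to control them. The proof also shows that two distinct cost functions suffice for the lower bound.
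\end{abstract}

\section{Introduction}
A help desk must give each incoming ticket an owner without knowing what the rest of the day will bring. It can move tickets around later, but a technician will reasonably object if one of hers is exchanged for a harder one. \citet{ht-chores} model this situation as online fair division of chores with \emph{upgrade recourse}. Their main theorem states that, with $n$ agents, one can keep every agent's cost within a factor $2-1/n$ of her maximin share (MMS), and that no deterministic algorithm without predictions guarantees a smaller factor.

The upper bound is short, and the work lies in the lower bound. The original adversary maintains a separate timer and cost function for each of $n-1$ agents. It defeats the remaining agent with a sequence of costs defined by a recurrence with ceilings. The number $2-1/n$ appears after bounding this recurrence by a geometric sequence and applying Bernoulli's inequality.

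In scheduling, the same number has a familiar explanation. List scheduling~\citep{graham} spreads $n(n-1)$ unit jobs evenly over $n$ machines, so a further job of size $n$ raises one load to $2n-1$. An optimal schedule instead empties one machine onto the others to make room for that job, and has makespan $n$. This example does not defeat an algorithm that keeps its loads uneven on purpose. We ask: \emph{Can the same repacking step nevertheless prove the lower bound against every algorithm?}

It can, after padding. Suppose that one agent must take at least one of every $n$ consecutive chores, and that on unit chores she takes every $g$th one, where $g\le n$. Stop when she holds $a$ chores and has just skipped $g-1$. The unit chores then fill about $g$ bundles of cost $a$, so $n-g$ bundles are empty. She can also afford exactly $n-g$ further skips. We therefore present $n-g$ chores of cost about $a$. Taking one would double her cost, so she skips them all. Now all $n$ bundles are full, she must take the next chore, and we finish as in the scheduling example.

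\subsection{Our Results}
We prove the main theorem of \citet[Theorems~3.2 and~4.1]{ht-chores} from the definitions, for every $n\ge2$, without invoking any earlier result. Their results on predictions, bundle-level upgrades, and envy-freeness up to any chore are separate, and we do not treat them.

Section~\ref{sec:upper} proves that round-robin insertion is EF1 and $(2-1/n)$-MMS (Theorem~\ref{thm:upper}). The algorithm and the substance of its analysis are theirs. We shorten the presentation by using an invariant that needs no tie-breaking order.

Section~\ref{sec:lower} contains our contribution, the simpler lower bound (Theorem~\ref{thm:main}). Like the original, it applies to all deterministic algorithms, including those that use numerical costs and violate EF1, and it uses only positive, strictly increasing costs. In addition, it needs only two distinct cost functions. Table~\ref{tab:comparison} compares the two proofs.

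\begin{table}[t]
\caption{The steps of the lower bound. Here $a$ is the number of unit chores held by agent~$1$, and $k$ is an integer close to $a/(n-1)$.}
\label{tab:comparison}
\smallskip
\begin{tabularx}{\textwidth}{@{}l Y Y@{}}
\toprule
Step & \citet{ht-chores} & This paper \\
\midrule
Strictly increasing costs & Arranged and checked for each cost rule & One perturbation at the outset \\
Agents $2,\dots,n$ & A cost function and a timer for each & One cost function; pigeonhole \\
Choice of prefix & Longest run of skips that recurs forever & The same \\
Last chores & Up to $n$ costs, given by a recurrence & Two costs, $(n-1)k$ and $nk$ \\
MMS of agent $1$ & Count of residual integer capacities & One bundle spread over the others \\
Final estimate & Inductive geometric bound, then Bernoulli's inequality & $a/k\to n-1$ \\
\bottomrule
\end{tabularx}
\end{table}

\subsection{Related Work}
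The only earlier proof that we know is that of \citet{ht-chores}, and we keep its plan. Three ideas come from there: forcing one agent to take one of every $n$ consecutive chores, stopping a stream of nearly equal chores at her longest recurring run of skips, and ending with chores that each determine her MMS on arrival. The padding argument, which carries out the last step with two costs, is new to our knowledge.

Upgrade recourse and insertion originate in the work of \citet{ht-goods} on goods, which builds on the monotonicity of picking sequences~\citep{chakraborty}. That work also observes that strictly monotone inputs leave no room for reassignment. The EF1 analysis of round robin is classical~\citep{caragiannis,aziz2022}, and the implication from EF1 to $(2-1/n)$-MMS appears in \citet{sun}. The maximin share is due to \citet{budish}, and its version for chores to \citet{aziz2017}.

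For irrevocable assignments and arbitrary costs, \citet{song} and \citet{seddighin} show that no factor below $n$ is possible. Both make the past negligible by raising costs sharply, and both restart a construction for the other agents in order to force chores on a distinguished agent. In particular, the base case of \citet{seddighin} presents $n$ equal chores that dwarf all earlier ones. Our cost function for agents $2,\dots,n$ applies this device to $n-1$ agents at once.

\section{Model and Upgrade Recourse}
\label{sec:model}
We use the notation of \citet{ht-chores}. The agents are $[n]=\{1,\dots,n\}$, with $n\ge2$. Chores $d_1,d_2,\dots$ arrive in order, and $D^{(t)}$ is the set of the first $t$. The arrival of $d_t$ reveals its cost $c_i(d_t)\ge0$ to each agent $i$, and the cost of a set is the sum of the costs of its chores. The algorithm responds with a partition $(A_1^{(t)},\dots,A_n^{(t)})$ of $D^{(t)}$.

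Algorithms are deterministic and \emph{prediction-free}: they know neither the future costs nor the number of chores. Their decisions up to time $t$ thus depend only on the first $t$ chores, and their guarantees apply at every time. An adversary may choose costs in response to earlier decisions, since every finite prefix produced in this way is a fixed instance on which the algorithm makes those decisions.

\subsection{Fairness}
The \emph{maximin share} $\MMS_i(S)$ is the minimum of $\max_j c_i(P_j)$ over all partitions $(P_1,\dots,P_n)$ of $S$, with empty bundles allowed. It is at least $c_i(S)/n$, and at least $c_i(d)$ for each $d\in S$. An allocation $(A_1,\dots,A_n)$ of $S$ is \emph{$\beta$-MMS} if $c_i(A_i)\le\beta\,\MMS_i(S)$ for each agent $i$. It is \emph{envy-free up to one chore} (EF1) if, whenever $A_i\ne\varnothing$ and $j\ne i$, there is a chore $z\in A_i$ with $c_i(A_i)-c_i(z)\le c_i(A_j)$.

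\subsection{Upgrade Recourse}
\begin{definition}[\citealp{ht-chores}]
\label{def:upgrade}
An algorithm has \emph{upgrade recourse} if, for each time $t$ and agent $i$, some injection $\phi_i:A_i^{(t-1)}\to A_i^{(t)}$ satisfies $c_i(\phi_i(d))\le c_i(d)$ for all $d\in A_i^{(t-1)}$.
\end{definition}

\section{The Upper Bound by Insertion}
\label{sec:upper}
Let $\sigma_1,\sigma_2,\dots$ repeat a fixed permutation of the agents. Algorithm~\ref{alg:insertion} stores the chores in \emph{slots}. Slot $s$ belongs to agent $\sigma_s$, and $x_s$ denotes its current content. Each agent's bundle consists of the contents of her slots.

\begin{algorithm}[H]
\caption{Round-Robin Insertion: the update for chore $d_t$}
\label{alg:insertion}
\begin{algorithmic}[1]
\State Open slot $t$ and set $x_t\gets d_t$.
\For{$s=1,\dots,t-1$}
    \State Swap $x_s$ and $x_t$ if $c_{\sigma_s}(x_t)<c_{\sigma_s}(x_s)$.
\EndFor
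\end{algorithmic}
\end{algorithm}

\begin{theorem}[\citealp{ht-chores}]
\label{thm:upper}
Algorithm~\ref{alg:insertion} has upgrade recourse, and all its allocations are EF1 and $(2-1/n)$-MMS.
\end{theorem}
\begin{proof}
The content of an old slot changes only to a chore that its owner finds cheaper, so the slots provide the injections of Definition~\ref{def:upgrade}. We claim that, after update $t$,
\begin{equation}
\label{eq:invariant}
 c_{\sigma_s}(x_s)\le c_{\sigma_s}(x_r)\qquad\text{whenever } s<r\le t.
\end{equation}
This is vacuous for $t=1$, so assume it for $t-1$. When step $s$ of update $t$ begins, slots $s,\dots,t-1$ are untouched, so agent $\sigma_s$ finds $x_s$ cheapest among them. After step $s$, she finds $x_s$ cheapest among slots $s,\dots,t$. Later steps only permute the contents of slots $s+1,\dots,t$, which proves~\eqref{eq:invariant}.

Fix a time $t$ and an agent $i$ whose bundle $A_i$ is nonempty, and let $z$ be the chore in her last slot. Every agent $j\ne i$ has a slot between any two consecutive slots of $i$. Comparing it with the earlier of the two by~\eqref{eq:invariant} and summing gives $c_i(A_i)-c_i(z)\le c_i(A_j)$, which is EF1. Summing over $j\ne i$ and adding $c_i(A_i)$ to both sides gives
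\[
 n\,c_i(A_i)\le c_i(D^{(t)})+(n-1)c_i(z)\le(2n-1)\MMS_i(D^{(t)}).\qedhere
\]
\end{proof}

\section{The Lower Bound by Padding}
\label{sec:lower}
The following is Theorem~4.1 of \citet{ht-chores}, strengthened by the restriction on agents $2,\dots,n$.

\begin{theorem}
\label{thm:main}
Let $n\ge2$. The smallest MMS factor that a deterministic prediction-free algorithm with upgrade recourse can guarantee is $2-1/n$. No smaller factor is possible even on instances in which each agent's costs are positive and strictly increasing in the order of arrival, and agents $2,\dots,n$ have the same cost function.
\end{theorem}
We first dispose of ties. We then choose the common cost function so that agent~$1$ never skips $n$ chores in a row. The rest of the proof concerns her alone: she sees unit chores, then padding, then one last chore.

\begin{proof}
Theorem~\ref{thm:upper} attains the factor. Suppose that some algorithm is $\beta$-MMS on all instances of the stated kind, where $1\le\beta<2-1/n$, and fix $\gamma$ with $\beta<\gamma<2-1/n$.

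\paragraph{Breaking ties.}
Fix numbers $w_1<w_2<\cdots$ in $[\beta/\gamma,1]$. We will construct positive \emph{nondecreasing} costs $c_i(d_t)$ and run the algorithm on the strictly increasing costs $w_tc_i(d_t)$. In each update, the maps $\phi_i$ then combine into one injection that sends each old chore $d_s$ into $\{d_1,\dots,d_s\}$. Such an injection is the identity, so no chore ever changes owner. The weights do not increase any maximin share, and they leave each bundle at least a $\beta/\gamma$ fraction of its cost. Hence, in terms of the unweighted costs, which we use from now on,
\begin{equation}
\label{eq:guarantee}
 c_i(A_i^{(t)})\le\gamma\,\MMS_i(D^{(t)})\qquad\text{for all $i$ and $t$.}
\end{equation}

\paragraph{The other agents.}
Give agents $2,\dots,n$ the common cost function $c$ with $c(d_1)=1$ and
\[
 c(d_{t+1})=
 \begin{cases}
  (2n-1)\,c(D^{(t)})&\text{if agent~$1$ received $d_t$,}\\
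  c(d_t)&\text{otherwise.}
 \end{cases}
\]
Whatever positive nondecreasing costs we choose for agent~$1$,
\begin{equation}
\label{eq:window}
 \text{agent~$1$ receives at least one of any $n$ consecutive chores.}
\end{equation}
Otherwise, let $d_{s+1},\dots,d_{s+n}$ be the earliest $n$ consecutive chores that she skips. Either $s=0$ or she received $d_s$. So under $c$ these $n$ chores have the same cost $Q$, and all earlier chores together cost at most $Q/(2n-1)$. Placing the $n$ chores in separate bundles shows that the other agents' MMS at time $s+n$ is at most $Q+Q/(2n-1)=2Q/(2-1/n)$. By the pigeonhole principle, one of these $n-1$ agents has cost at least $2Q$, which contradicts~\eqref{eq:guarantee}.

\paragraph{The unit chores.}
Consider the run in which every chore costs agent~$1$ exactly $1$. By~\eqref{eq:window}, she receives chores at infinitely many times $t_1<t_2<\cdots$, with gaps $t_{a+1}-t_a\le n$. Let $g$ be the largest gap that occurs infinitely often. Only finitely many gaps exceed $g$, so there is a constant $C\ge0$ with $t_{a+1}\le g(a+C)$ for all $a$. Put $k=\lceil(a+C)/(n-1)\rceil$. Since $a/k\to n-1$ as $a\to\infty$, we can fix $a$ with
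\begin{equation}
\label{eq:choice}
 t_{a+1}=t_a+g\qquad\text{and}\qquad 1+\frac{a}{nk}>\gamma.
\end{equation}
Keep only the chores that arrive before time $t_a+g$. Agent~$1$ holds $a$ of them. There are fewer than $g(a+C)\le g(n-1)k$ in all, so they fit into $g$ bundles of at most $(n-1)k$ unit chores each.

\paragraph{The padding and the last chore.}
Continue this prefix with $n-g$ chores that cost agent~$1$ $(n-1)k$ each, followed by one that costs her $nk$. Her costs remain nondecreasing, and the other agents' costs still follow the rule for $c$.

When any of these new chores arrives, her MMS is at most the cost of that chore (Figure~\ref{fig:repack}). For the first $n-g$, give each new chore its own bundle next to the $g$ bundles of unit chores. For the last, empty one bundle of unit chores by moving at most $k$ of them to each of the other $n-1$ bundles, and put the last chore in their place.

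The new chores arrive at times $t_a+g,\dots,t_a+n$, and agent~$1$ received nothing strictly between times $t_a$ and $t_a+g$. By~\eqref{eq:window}, she therefore receives a new chore, say of cost $p\le nk$. At that moment her MMS is at most $p$, while by~\eqref{eq:choice} her cost is at least
\[
 a+p\ge\Bigl(1+\frac{a}{nk}\Bigr)p>\gamma p.
\]
This contradicts~\eqref{eq:guarantee}.
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[x=1cm,y=0.55cm,font=\small]
 \foreach \x in {0,1}{
  \draw[fill=gray!30] (\x,0) rectangle ++(0.8,3);
  \node at (\x+0.4,1.5) {$3k$};
 }
 \foreach \x in {2,3}{
  \draw (\x,0) rectangle ++(0.8,3);
  \node at (\x+0.4,1.5) {$3k$};
 }
 \draw[->,thick] (4.3,1.5) -- (6.5,1.5) node[midway,above] {last chore};
 \draw (7,0) rectangle ++(0.8,4);
 \node at (7.4,2) {$4k$};
 \draw[fill=gray!30] (8,0) rectangle ++(0.8,3);
 \foreach \x in {9,10}{\draw (\x,0) rectangle ++(0.8,3);}
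 \foreach \x in {8,9,10}{
  \node at (\x+0.4,1.5) {$3k$};
  \draw[fill=gray!30] (\x,3) rectangle ++(0.8,1);
  \node at (\x+0.4,3.5) {$k$};
 }
\end{tikzpicture}
\caption{The partitions that bound agent~$1$'s MMS for $n=4$ and $g=2$, before and after the last chore. A white box is a single chore of the indicated cost. A gray box holds at most the indicated number of unit chores.}
\label{fig:repack}
\end{figure}

For $n\ge4$, the number of distinct cost functions in Theorem~\ref{thm:main} cannot be lowered to one. With one cost function, the maximin share is the optimal makespan on $n$ identical machines. For each $n\ge4$, \citet{galambos} give a deterministic online algorithm for that problem with competitive ratio strictly below $2-1/n$. It never moves a job, so it has upgrade recourse.

\section{Conclusion}
The factor $2-1/n$ for chores with upgrade recourse comes from the same repacking step as the factor $2-1/n$ for list scheduling. A second cost function limits how many chores one agent can skip in a row. If she takes chores more often than required, then each skip that she saves corresponds to an empty bundle in her partition, and one padding chore uses up both.

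\end{document}
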